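\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,algpseudocode,hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\newtheorem{counterexample}[theorem]{Counterexample}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\Dkl}{D_{\mathrm{KL}}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title{Sampling log-concave posteriors at a cost\\ polynomial in the mutual information}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
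We bound the number of likelihood evaluations needed to sample a posterior distribution when the prior and the likelihood are log-concave. The bound involves neither the dimension nor any smoothness or condition number. For every such problem it is polynomial in a single quantity $\cJ$, which in smooth problems is the information gain plus the effective number of parameters. On average over the data, $\cJ$ is at most a constant times the mutual information $\cI$ between parameter and data. This holds for Gaussian, Laplace and Besov priors with any log-concave likelihood, and for linear--Gaussian observations with any log-concave prior. The algorithm needs no posterior samples to start. It builds a ridge preconditioner from $O(\cJ)$ gradients and then uses only function values. The gradient count is optimal, and an exponential cost is unavoidable if either log-concavity hypothesis is dropped. The result covers problems in which every accurate ridge approximation has rank exponential in $\cI$.
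\end{abstract}

\noindent{\small\textbf{Keywords } dimension reduction, Bayesian inverse problem, mutual information, log-concave sampling, oracle complexity.}

\section{Introduction}

The expensive operation in a Bayesian inverse problem is usually the evaluation of the likelihood. The unknown may be a finely discretized function, yet the data often determine only a few of its features. One therefore expects the number of evaluations to depend on how much is learned from the data, rather than on the discretization. This expectation motivates likelihood-informed subspaces \cite{LIS,Spantini} and the MCMC samplers built on them \cite{DILI}. Zahm, Cui, Law, Spantini and Marzouk \cite{ZCLSM} made it quantitative. They bounded the Kullback--Leibler (KL) error of a ridge approximation of the likelihood by the trailing eigenvalues of a matrix $H$, the posterior second moment of the log-likelihood gradient. Their bound and its refinements \cite{CuiTong,Sharp} control an approximation error, not a cost. Forming $H$ already calls for posterior samples. The conclusion of \cite{ZCLSM} asks how effort should be divided between finding the subspace and sampling, how the subspace affects mixing, and how to treat priors with heavier than Gaussian tails.

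The available bounds on the cost fall into three groups. Importance sampling is governed by the information gain, but exponentially \cite{Agapiou,CD}. General log-concave samplers are polynomial in the ambient dimension \cite{LV,KV}. Dimension-free MCMC bounds are polynomial in a Lipschitz constant or in the trace of a Hessian \cite{ALPW,FMZ,GLL}, so they deteriorate as the noise vanishes and do not apply to hard constraints. To our knowledge, no published bound is polynomial in the information alone.

\subsection{Contribution}

We prove such a bound for log-concave problems. To a posterior $\nu$ with prior $\mu$ we attach a number $\cJ$, called its \emph{dilation exponent}. For a smooth likelihood $e^{-\Phi}$ and posterior mean $m$,
\begin{equation}\label{eq:smooth}
 \cJ=\Dkl(\nu\|\mu)+\int (x-m)\cdot\nabla\Phi(x)\dd\nu(x).
\end{equation}
Theorem~\ref{thm:main} shows that, for every log-concave prior and likelihood, $\nu$ can be sampled to accuracy $\varepsilon$ with $O(\cJ)$ gradients and $\mathrm{poly}(\cJ,\log\frac1\varepsilon)$ values of $\Phi$. Theorem~\ref{thm:info} shows that the average of $\cJ$ over the data is $O(\cI)$ as soon as \emph{either} the prior \emph{or} the noise is regular. For a Gaussian prior, $\E\cJ\le3\cI$ whatever the log-concave observation model. Such models include Poisson counts with Beer--Lambert attenuation, logistic and probit responses, and quantized or censored measurements.

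The algorithm combines known devices. It uses center-of-gravity cuts \cite{BV} and rounding by shallow cuts \cite{GLS,Chewi}. It regularizes the likelihood by a penalty related to those of \cite{AK,Renegar}. It then runs the proximal sampler \cite{LST,CCSW}, with a rejection step in the manner of \cite{GLL}. What is new is that all of these steps can be controlled by $\cJ$ in place of the dimension, and that $\cJ$ is controlled by $\cI$. The main technical point is Lemma~\ref{lem:center}, which transfers a property of the unknown posterior mean to points that the algorithm can find. We also use the recent proof of the Kannan--Lov\'asz--Simonovits (KLS) conjecture \cite{BKL,BK}.

Two limitations should be stated at once. We count likelihood evaluations only, and the degree of our polynomial is large. Also, we do not treat likelihoods that fail to be log-concave, for which no such theorem can hold (Proposition~\ref{prop:lower}).

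Section~\ref{sec:results} states the results and gives an example. Section~\ref{sec:build} describes the algorithm, and Section~\ref{sec:alt} compares it with other approaches. The longer proofs are collected in Section~\ref{sec:app}.

\section{Information and the cost of sampling}\label{sec:results}

Let $\mu$ be a probability measure on $\R^d$ with a log-concave density. Let $f=e^{-\Phi}$, where $\Phi:\R^d\to\R\cup\{+\infty\}$ is convex and lower semicontinuous, and assume $0<Z=\int f\dd\mu<\infty$. We write
$$
 \bar f=f/Z,\qquad \mathrm d\nu=\bar f\dd\mu,\qquad m=\int x\dd\nu,\qquad D=\Dkl(\nu\|\mu),
$$
and $|v|_M=(v^TMv)^{1/2}$. The letter $C$ denotes absolute constants that may change from line to line.

The likelihood is a black box with two kinds of queries. A \emph{value evaluation} at $x$ returns $\Phi(x)$. A \emph{gradient evaluation} at $x$ returns a vector $g\neq0$ such that
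\begin{equation}\label{eq:oracle}
 \Phi(x')<\Phi(x)\quad\Longrightarrow\quad g\cdot(x'-x)\le0 .
\end{equation}
Any nonzero subgradient qualifies. At a minimizer any $g$ qualifies, and where $\Phi=+\infty$ the vector $g$ is a separating direction.

The prior is known, and operations that do not involve $\Phi$ are not counted. We need to sample $\mu$ restricted to a polytope or multiplied by a Gaussian function, and to approximate the first two moments of such restrictions. These are standard log-concave tasks, for which algorithms polynomial in $d$ exist \cite{LV}.

\subsection{The dilation exponent}

We define
\begin{equation}\label{eq:J}
 \cJ=\sup_{s>1}\ \frac1{s-1}\log\int\bar f\Big(m+\frac{x-m}{s}\Big)^{s}\dd\mu(x).
\end{equation}
This is the rate at which the evidence grows when the epigraph of $-\log\bar f$ is dilated about $(m,0)$. The definition is affine invariant and needs no smoothness.

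\begin{proposition}\label{prop:J}
The number $\cJ$ is finite, and the supremum in \eqref{eq:J} is the limit as $s\downarrow1$. Moreover:
\begin{enumerate}
 \item[(i)] $D\le\cJ\le D+r$ whenever $f$ depends on only $r\le d$ linear forms;
 \item[(ii)] if $\mu$ has density $e^{-V}$ with $V$ finite, then $\cJ\le D+d-\int(x-m)\cdot\nabla V\dd\nu$.
\end{enumerate}
\end{proposition}

The proof is given in Section~\ref{pf:J}. When one may differentiate under the integral in \eqref{eq:J}, one obtains \eqref{eq:smooth}. For quadratic $\Phi$, the second term of \eqref{eq:smooth} is the effective number of parameters of \cite{DIC}. In a linear--Gaussian problem whose prior-preconditioned Hessian has eigenvalues $\alpha_i$, this term is $\sum_i\alpha_i/(1+\alpha_i)$.

\subsection{A dimension-free bound on the cost}

\begin{theorem}\label{thm:main}
Let $B\ge2$ be an integer and $0<\varepsilon\le\frac12$. Given $\mu$, $B$ and $\varepsilon$, Algorithm~\ref{alg:sample} makes at most
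$$
 28B\ \text{ gradient evaluations}\qquad\text{and}\qquad CB^{11}\log^{10}(B/\varepsilon)\ \text{ value evaluations}.
$$
If $\cJ\le B$, the law of its output is within $\varepsilon$ of $\nu$ in total variation.
\end{theorem}

The proof occupies Section~\ref{sec:build} and Sections~\ref{pf:center}--\ref{pf:main}. The algorithm is given no starting point, no preconditioner and no estimate of $Z$.

\subsection{Averaging over the data}

Now let $X\sim\mu$, and let the data $Y$ have density $p(y\,|\,X)$, where $p(y\,|\,x)=e^{-\Phi_y(x)}$ is log-concave in $x$. Each $y$ gives a posterior $\nu_y$ with its own $m_y$, $D_y$ and $\cJ_y$. The mutual information, or expected information gain, is $\cI=\E D_Y$. We consider two alternative assumptions.

\begin{assumption}[Regular prior]\label{as:prior}
The prior is centered and has density $e^{-V}$ with $V$ finite and convex. There is a constant $\sigma$ such that
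$$
 \Big(\int\nabla V\dd\beta\Big)\cdot\Big(\int x\dd\beta\Big)\le\sigma\,\Dkl(\beta\|\mu)
$$
for every probability measure $\beta$ for which the two integrals exist.
\end{assumption}

\begin{assumption}[Regular noise]\label{as:noise}
There is a constant $\kappa$ such that, for each $y$, the function $\Phi_y$ is twice continuously differentiable and $M_y\preceq\nabla^2\Phi_y\preceq\kappa M_y$ for some constant matrix $M_y\succeq0$.
\end{assumption}

Assumption~\ref{as:noise} holds with $\kappa=1$ for every linear forward map with Gaussian noise. Assumption~\ref{as:prior} is invariant under invertible linear maps. We check it with the Donsker--Varadhan inequality $\int\varphi\dd\beta\le\Dkl(\beta\|\mu)+\log\int e^\varphi\dd\mu$.

\begin{example}[Gaussian prior]
For $V=|x|^2/2+\text{const}$, linear functions $\varphi$ give $|\int x\dd\beta|^2\le2\Dkl(\beta\|\mu)$. Hence $\sigma=2$.
\end{example}

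\begin{example}[Laplace and Besov priors]
Let $V=\sum_i|x_i|^p+\text{const}$ with $p\ge1$. Then $\sigma$ depends only on $p$. Indeed, $\Dkl(\beta\|\mu)$ dominates the sum of the divergences of the coordinates, so we may take $d=1$. Write $\Delta=\Dkl(\beta\|\mu)$. Under $\mu$, both $x$ and $V'(x)$ are centered and have exponential moments. Both integrals are therefore $O(\sqrt\Delta)$ when $\Delta\le1$. When $\Delta\ge1$ we have $\int|x|^p\dd\beta=O(\Delta)$, and H\"older's inequality bounds their product by $O(\Delta^{1-1/p}\Delta^{1/p})$.
\end{example}

\begin{theorem}\label{thm:info}
Under Assumption~\ref{as:prior}, $\E\cJ_Y\le(1+\sigma)\,\cI$. Under Assumption~\ref{as:noise}, and for any log-concave prior, $\E\cJ_Y\le(1+4\kappa)\,\cI$.
\end{theorem}

The proof is given in Section~\ref{pf:info}. Together with Theorem~\ref{thm:main} and Markov's inequality, it gives our main conclusion.

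\begin{corollary}\label{cor:main}
Suppose that Assumption~\ref{as:prior} or Assumption~\ref{as:noise} holds, and let $\omega$ be $1+\sigma$ or $1+4\kappa$ accordingly. Let $\bar\cI$ be a known upper bound on $\cI$, let $0<\eta<1$, and run Algorithm~\ref{alg:sample} with $B=\lceil\omega\bar\cI/\eta\rceil+2$. With probability at least $1-\eta$ over the data, the law of the output is within $\varepsilon$ of $\nu_Y$ in total variation. For fixed $\omega$ and $\eta$, the cost is $O(1+\bar\cI)$ gradients and $\mathrm{poly}(\bar\cI,\log\frac1\varepsilon)$ values.
\end{corollary}

\begin{counterexample}[Irregular prior and irregular noise]\label{cex}
Theorem~\ref{thm:info} needs some assumption. Let $\mu$ be uniform on $[-1,1]^d$, and let $Y$ list the indices and signs of the coordinates with $|X_i|>1-1/d$. Each likelihood is the indicator of a box, and $\cI\le1+\log2d$. Every unlisted coordinate contributes at least $1$ to \eqref{eq:J}, so $\E\cJ_Y\ge d-1$.
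\end{counterexample}

\subsection{Lower bounds}

\begin{proposition}\label{prop:lower}
Consider algorithms that see the data only through $q_0$ value and $q_1$ gradient evaluations, and whose total variation error is at most $\frac14$ on average over $Y$. For each $n\ge2$ there are models with $\cI\le\log n$ of the following three kinds.
\begin{enumerate}
 \item[(i)] The prior is Gaussian, the likelihood is log-concave, and $2^{q_1}(q_0+q_1+1)\ge n/4$.
 \item[(ii)] The prior is Gaussian, the likelihood is not log-concave, and $q_0+q_1+1\ge n/8$. Here a gradient evaluation returns the ordinary derivative.
 \item[(iii)] The likelihood is log-concave, the prior is not, and $q_0+q_1+1\ge n/2$.
\end{enumerate}
\end{proposition}

The proof is given in Section~\ref{pf:lower}. By (i), an algorithm that uses subexponentially many values needs $\Omega(\cI)$ gradients, which matches Corollary~\ref{cor:main}. By (ii) and (iii), neither log-concavity hypothesis can be removed.

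\subsection{An illustrative example}\label{sec:example}

Small mutual information does not imply that the posterior is close to a low-rank update of the prior. Let $\mu=\mathcal N(0,I_d)$, and let $Y$ give the index and the sign of the coordinate of largest modulus. Then $\cI=\log2d$. Up to symmetry, $\nu$ is the restriction of $\mu$ to the cone $\{x_1\ge|x_i|\text{ for all }i\}$. Theorem~\ref{thm:info} gives $\cJ\le3\log2d$, so $\nu$ can be sampled with $\mathrm{polylog}(d/\varepsilon)$ evaluations. On the other hand, every probability measure $\nu_r$ whose density with respect to $\mu$ depends on $r$ linear forms satisfies
\begin{equation}\label{eq:ridge}
 \Dkl(\nu\|\nu_r)\ge1-\frac{r+1}{d}.
\end{equation}
An error below $\frac12$ thus requires $r\ge e^{\cI}/4-1$.

To prove \eqref{eq:ridge}, write the density of $\nu_r$ as a function of $x_1$ and $Qx'$. Here $x'=(x_2,\dots,x_d)$ and $Q$ has $r'\le r$ orthonormal rows. Let $X\sim\nu$. Given $X_1=u$, the coordinates of $X'$ are independent and centered. Each has divergence $k(u)=-\log\mathbb P(|\xi|\le u)$ from a standard normal $\xi$. The Zamir--Feder inequality \cite{ZF} says that the conditional entropy of $QX'$ is at least $r'$ times that of one coordinate. The conditional divergence of $QX'$ from the standard normal law is therefore at most $r'k(u)$. The chain rule gives $\Dkl(\nu\|\nu_r)\ge(d-1-r')\,\E k(X_1)$. Finally $e^{-dk(X_1)}$ is uniform on $[0,1]$, so $\E k(X_1)=1/d$.

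\section{Building the sampler}\label{sec:build}

Throughout this section $\cJ\le B$. We fix a sufficiently large absolute constant $A$ and set
\begin{equation}\label{eq:params}
\begin{gathered}
 \ell=\lceil A\log(B/\varepsilon)\rceil,\qquad \lambda=AB^2\log B,\qquad \delta=\frac1{A(B+\ell)},\\
 G=\frac{20\lambda}{\delta},\qquad h=\frac1{G^2\ell},\qquad n=\Big\lceil\frac{AB^2G}{h}\Big\rceil .
\end{gathered}
\end{equation}
The constants $C$ in the proofs do not depend on $A$, except in the final count of evaluations. We use four known facts.
\begin{itemize}
 \item[(F1)] A real log-concave variable $\zeta$ with mean $0$ and variance $1$ has density at most $1$. It satisfies $\mathbb P(\zeta>0)\ge1/e$ and $\mathbb P(|\zeta|>u)\le e^{1-u}$ \cite[Section 5]{LV}.
 \item[(F2)] A log-concave measure $\pi$ with covariance $\Sigma$ satisfies $\Var_\pi\varphi\le C\int|\nabla\varphi|_\Sigma^2\dd\pi$. This is the KLS inequality \cite{BKL,BK}. It implies exponential concentration \cite{GM}: if $\pi(E)\ge e^{-a}$, the points at $|\cdot|_{\Sigma^{-1}}$-distance more than $C(1+a+u)$ from $E$ have mass at most $e^{-u}$.
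 \item[(F3)] A log-concave density on $\R^w$ with identity covariance is bounded by $C^w$ \cite{KL}.
 \item[(F4)] For every set $E$, $\nu(E)\log(1/\mu(E))\le D+\log2$. This is data processing for the KL divergence. Since $D\le B$, it shows that $\nu(E)\ge\frac12$ implies $\mu(E)\ge e^{-3B}$.
\end{itemize}
The proofs of (F2) are recent preprints. With Klartag's earlier bound \cite{Klartag} in its place, our argument loses a power of $\log d$ in the number of values and nothing in the number of gradients.

We will often use the convex set $K_0=\{\bar f\ge\frac1{10}\}$. It satisfies $\nu(K_0)\ge\frac9{10}$, hence $\mu(K_0)\ge e^{-3B}$.

\subsection{Replacing the posterior mean}

For a convex set $P$ with $\mu(P)>0$, let $\pi_P=\mu(\cdot\,|P)$, with mean $m_P$ and covariance $\Sigma_P$. A \emph{frame} of $P$ is a pair $(c,\Gamma)$ such that
$$
 |c-m_P|_{\Sigma_P^{-1}}\le\tfrac1{20},\qquad \tfrac12\Sigma_P\preceq\Gamma\preceq2\Sigma_P .
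$$
Empirical moments of sufficiently many samples of $\pi_P$ form a frame with high probability. Since $\frac1e-\frac{1+\sqrt2}{20}>\frac15$, (F1) gives
\begin{equation}\label{eq:half}
 \pi_P\big(g\cdot(x-c)>u\big)\ge\tfrac15\qquad\text{for all }g\ne0\text{ and }u\le\tfrac1{20}|g|_\Gamma .
\end{equation}

Definition \eqref{eq:J} concerns dilations about $m$, which is unknown. The next lemma shows that the center of any frame will do, at a polynomial price. This is not a perturbation statement, since the likelihood may vanish at $c$.

\begin{lemma}\label{lem:center}
Let $(c,\Gamma)$ be a frame of a convex set $P$ with $\mu(P)\ge e^{-23B}$. Then $\log\bar f(c)\le\lambda/8$, and for all $s\ge1$,
$$
 \int\bar f\Big(c+\frac{x-c}{s}\Big)^s\dd\mu(x)\le e^{\lambda(s-1)/8}.
$$
\end{lemma}

The proof is given in Section~\ref{pf:center}.

\subsection{Construction of the preconditioner}

Algorithm~\ref{alg:round} first finds a level $t$ such that $K=\{\Phi\le t\}$ carries most of the posterior. It then encloses $K$ in a polytope $P$ with at most $14B$ facets. The measure $\pi_P$ is a ridge update of the prior of rank at most $14B$, and its covariance is our preconditioner. In both algorithms below, if a loop exhausts its budget without success or a quantity is undefined, the whole procedure stops with an arbitrary output.

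\begin{algorithm}[h]
\caption{Preconditioner}\label{alg:round}
\begin{algorithmic}[1]
\State $P\gets\R^d$, $a\gets+\infty$
\For{$14B$ iterations}
 \State Compute a frame $(c,\Gamma)$ of $P$ and set $a\gets\min(a,\Phi(c))$
 \State Evaluate the gradient $g$ at $c$ and set $P\gets P\cap\{g\cdot(x-c)\le0\}$
\EndFor
\State $t\gets a+\lambda/4$, $P\gets\R^d$
\For{$14B$ iterations}
 \State Compute a frame $(c,\Gamma)$ of $P$
 \State Draw $X_1,\dots,X_\ell$ from $\pi_P$ and set $z_i=c+\delta(X_i-c)$
 \State If $\Phi(z_i)\le t$ for all $i$, return $(t,P,c,\Gamma)$
 \State Choose $i$ with $\Phi(z_i)>t$ and evaluate the gradient $g$ at $z_i$
 \State $P\gets P\cap\{g\cdot(x-z_i)\le0\}$
\EndFor
\end{algorithmic}
\end{algorithm}

\begin{proposition}\label{prop:round}
Except with probability $14B(0.9^\ell+\ell e^{-\ell})$, Algorithm~\ref{alg:round} returns $(t,P,c,\Gamma)$ with the following properties.
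\begin{enumerate}
 \item[(i)] The normalized level $\bar t=t+\log Z$ lies in $[\lambda/8,3\lambda/8]$, and $K_0\subseteq K\subseteq P$.
 \item[(ii)] The set $S=\{x:c+\delta(x-c)\in K\}$ satisfies $\pi_P(S)\ge\frac9{10}$.
 \item[(iii)] $K$ contains the ellipsoid $\{x:|x-c|_{\Gamma^{-1}}\le\delta/20\}$.
\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{eq:half}, each cut in the first loop keeps between $\frac15$ and $\frac45$ of the mass. All these polytopes have mass at least $5^{-14B}\ge e^{-23B}$, so $a+\log Z\ge-\lambda/8$ by Lemma~\ref{lem:center}. The last one has mass at most $(4/5)^{14B}<e^{-3B}$, so some cut removes a point $x'\in K_0$. By \eqref{eq:oracle}, the center of that cut has $\Phi(c)\le\Phi(x')$. Hence $a+\log Z\le\log10$. This gives the bounds on $\bar t$ and the inclusion $K_0\subseteq K$. In the second loop, \eqref{eq:oracle} shows that $K\subseteq P$ at all times.

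In particular $\pi_P(K)\ge e^{-3B}$. By (F2), except with probability $e^{-\ell}$, we can write $X_i=x'+e$ with $x'\in K$ and $|e|_{\Gamma^{-1}}\le C(B+\ell)$. If the cut is made at $z_i$, then $g\cdot x'\le g\cdot z_i$. Therefore
$$
 g\cdot(z_i-c)=\delta\,g\cdot(x'-c)+\delta\,g\cdot e\le\delta\,g\cdot(z_i-c)+\frac CA|g|_\Gamma .
$$
For large $A$ this gives $g\cdot(z_i-c)\le|g|_\Gamma/20$, so the cut removes a fifth of the mass. As $\mu(P)\ge e^{-3B}$, this cannot happen $14B$ times, and the loop returns.

At an iteration where (ii) fails, the loop returns with probability at most $0.9^\ell$. Finally, if the convex set $S$ missed a point within $|\cdot|_{\Gamma^{-1}}$-distance $\frac1{20}$ of $c$, it would miss a half-space of mass $\frac15$ by \eqref{eq:half}. So (ii) implies (iii).
\end{proof}

From now on we condition on an output with these three properties.

\subsection{Regularization of the likelihood}

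For $s\ge1$ define
$$
 \Psi(x,s)=s\,\Phi\Big(c+\frac{x-c}s\Big)+(s-1)(\lambda-t).
$$
One value of $\Psi$ costs one value of $\Phi$. The function $\Psi$ is jointly convex, and $\Psi(x,1)=\Phi(x)$. With $s_j=1+j/\lambda$ for integers $j\ge0$, let
$$
 \widetilde\Phi(x)=\inf_{s\ge1}\Psi(x,s),\qquad
 \widehat\Phi(x)=\inf_{j\ge0}\Psi(x,s_j),\qquad
 \Phi_*(x)=\min_{0\le j\le\lceil6G\rceil}\Psi(x,s_j).
$$
The first function is used in the analysis, the second defines the target of a Markov chain, and the third is the one we compute. Let $\tilde\nu$ and $\hat\nu$ be the probability measures proportional to $e^{-\widetilde\Phi}\mu$ and $e^{-\widehat\Phi}\mu$, with normalizing constants $\widetilde Z$ and $\widehat Z$.

\begin{proposition}\label{prop:reg}
The function $\widetilde\Phi$ is finite, convex and $G$-Lipschitz for $|\cdot|_{\Gamma^{-1}}$. Moreover,
$$
 \widetilde\Phi\le\widehat\Phi\le\min(\Phi,\widetilde\Phi+1),\qquad Z\le\widehat Z\le3Z,\qquad \hat\nu(\Phi_*\ne\widehat\Phi)\le3e^{-3G}.
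$$
One value of $\Phi_*$ costs $O(\log G)$ values of $\Phi$.
\end{proposition}

\begin{proof}
Since $\mu(P)\ge e^{-3B}$, Lemma~\ref{lem:center} applies to $c$. Together with $\bar t\le3\lambda/8$, it gives $\Phi(c)+\lambda-t\ge\lambda/2$ and
\begin{equation}\label{eq:mass}
 \int e^{-\Psi(x,s)}\dd\mu(x)\le Z\,e^{(s-1)(\lambda/8+\bar t-\lambda)}\le Z\,e^{-\lambda(s-1)/2}.
\end{equation}
By Proposition~\ref{prop:round}(iii), $\Phi$ has a subgradient $g$ at $c$ and $\Psi(x,s)$ is finite for large $s$. We have $\Psi(x,s)\ge\Phi(c)+g\cdot(x-c)$, so $\widetilde\Phi$ is finite. It is convex as a partial infimum of a convex function.

Let $|u|_{\Gamma^{-1}}\le\delta/20$ and $\theta>0$. Convexity of $\Phi$ and the bound $\Phi(c+u)\le t$ give
$$
 \Psi(x+\theta u,s+\theta)\le\Psi(x,s)+\theta\,\Phi(c+u)+\theta(\lambda-t)\le\Psi(x,s)+\theta\lambda .
$$
This proves the Lipschitz bound. Taking $u=0$ shows that rounding $s$ up to the grid costs at most $1$.

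Next, $e^{-\Phi}\le e^{-\widehat\Phi}\le\sum_je^{-\Psi(\cdot,s_j)}$, so \eqref{eq:mass} gives $Z\le\widehat Z\le Z\sum_je^{-j/2}\le3Z$. Where $\Phi_*\ne\widehat\Phi$, only the terms with $j>6G$ are needed in this sum, which gives the last inequality. Finally, $j\mapsto\Psi(x,s_j)$ is convex and stays finite once it is finite. It is therefore minimized by bisection.
\end{proof}

\subsection{The Markov chain}

We sample $\hat\nu$ by the proximal sampler. Given $X$, draw $U\sim\mathcal N(X,h\Gamma)$. Then redraw $X$ from its conditional law $p_U$, where
$$
 \mathrm dp_u\propto e^{-\widehat\Phi}\dd q_u,\qquad \mathrm dq_u(x)\propto e^{-|x-u|^2_{\Gamma^{-1}}/2h}\dd\mu(x).
$$
The measure $q_u$ does not involve the likelihood.

\begin{proposition}\label{prop:mix}
Start this chain from $\pi_P(\cdot\,|S)$. At every step its law is bounded by $e^G\hat\nu$. After $n$ steps it is within $e^{-G}$ of $\hat\nu$ in total variation.
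\end{proposition}

The proof is given in Section~\ref{pf:mix}. Algorithm~\ref{alg:sample} implements each draw from $p_U$ by rejection from $q_U$. A final rejection step turns $\hat\nu$ into $\nu$. No further gradients are used.

\begin{algorithm}[h]
\caption{Sampler}\label{alg:sample}
\begin{algorithmic}[1]
\State Run Algorithm~\ref{alg:round}
\For{$\ell$ rounds}
 \State Draw $X$ from $\pi_P$ until $X\in S$, with at most $\ell$ attempts
 \For{$n$ steps}
  \State Draw $U\sim\mathcal N(X,h\Gamma)$ and $X^0\sim q_U$, and set $\tau=\Phi_*(X^0)-3$
  \State Draw $X\sim q_U$ and accept it with probability $\min(1,e^{\tau-\Phi_*(X)})$
  \State Repeat the previous line until acceptance, with at most $\ell$ attempts
 \EndFor
 \State With probability $e^{\Phi_*(X)-\Phi(X)}$, return $X$
\EndFor
\end{algorithmic}
\end{algorithm}

\section{Alternative approaches}\label{sec:alt}

\subsection{Likelihood-informed subspaces}

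Take a standard Gaussian prior and a smooth log-concave likelihood. Let $\lambda_1\ge\lambda_2\ge\cdots$ be the eigenvalues of the data average of the matrix $H$ of \cite{ZCLSM}. The averaged bound of \cite{Sharp}, at rank zero, gives for every $r$
$$
 2\cI\le\sum_i\log(1+\lambda_i)\le r\log(1+\lambda_1)+\sum_{i>r}\lambda_i .
$$
Corollary~\ref{cor:main} thus turns the spectral certificate into a bound on the total cost, including the search for the subspace. The leading eigenvalues enter only logarithmically. The trailing sum must be small to certify a ridge approximation, whereas here it enters polynomially. Section~\ref{sec:example} shows that no ridge approximation, however it is chosen, could give the same conclusion on its own. In our algorithm the ridge function is only a preconditioner.

\subsection{Importance sampling and MCMC}

Importance sampling from the prior needs about $e^D$ draws when the log-likelihood ratio concentrates \cite{CD}. The explicit bounds for pCN and related chains \cite{ALPW,FMZ,GLL} are polynomial in the signal-to-noise ratio. Recent samplers for well-conditioned potentials are subpolynomial in $d$, but they remain polynomial in the condition number \cite{ZS}.

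To compare these, consider a severely ill-posed linear problem with Gaussian noise of level $\gamma$. Let the prior be any log-concave measure for which the covariance of the noiseless data has eigenvalues $e^{-i}$. The Gaussian maximum entropy bound gives
$$
 \cI\le\tfrac12\sum_i\log(1+\gamma^{-2}e^{-i})=O\big(\log^2(1/\gamma)\big).
$$
The MCMC bounds are polynomial in $1/\gamma$, and the bound $e^{\cI}$ is superpolynomial. Corollary~\ref{cor:main} gives $\mathrm{polylog}(1/\gamma)$ evaluations for every $d$.

\section{Conclusion}

For log-concave priors and likelihoods, the cost of sampling the posterior is polynomial in the dilation exponent. When the prior or the noise is regular, it is polynomial in the mutual information, and the number of gradients is linear in it.

Three questions remain open. The first is whether $D$ can replace $\cJ$ in Theorem~\ref{thm:main}. This would remove the assumptions from Corollary~\ref{cor:main} and cover Counterexample~\ref{cex}. The second is the true exponent for the total number of evaluations, which lies between $1$ and $11$. We have not tried to optimize it, and we do not propose Algorithm~\ref{alg:sample} for practical use in its present form. The third is which structure of a nonlinear forward map can take the place of log-concavity, given that some structure is necessary.

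\section{Appendices}\label{sec:app}

\subsection{Proof of Proposition~\ref{prop:J}}\label{pf:J}

For $s>0$ and $v\in\R^d$ let
$$
 F(s,v)=\log\int\bar f\Big(m+\frac{x-m-v}s\Big)^s\dd\mu(x).
$$
The perspective of a convex function is jointly convex, so $F$ is concave by Pr\'ekopa's theorem \cite{Prekopa}. We have $F(1,0)=0$. Since $m$ is interior to the support of $\nu$, we also have $F>-\infty$ near $(1,0)$. Hence $F$ is finite near $(1,0)$, and $\cJ$ is its right derivative in $s$ at that point. A directional derivative of a concave function is attained by a supergradient. So there is $b\in\R^d$ with
\begin{equation}\label{eq:super}
 F(s,v)\le\cJ(s-1)+b\cdot v\qquad\text{for all }s>0,\ v\in\R^d .
\end{equation}
Log-concavity also gives, for every $c$ and every $s>1$,
\begin{equation}\label{eq:point}
 \bar f\Big(c+\frac{x-c}s\Big)^s\ge\bar f(x)\,\bar f(c)^{s-1}.
\end{equation}
Taking $c=m$ and using Jensen's inequality, we obtain $\cJ\ge\log\bar f(m)\ge D$.

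For the upper bounds, let $e^{-V}$ be the density of $\mu$, where $V$ may be infinite. Let $\chi$ be a function with $V(m+s(z-m))\ge V(z)+(s-1)\chi(z)$ for $s>1$, and with $\chi\ge V-V(m)$. A change of variables gives
$$
 e^{F(s,0)}\le s^d\int e^{-(s-1)(\chi-\log\bar f)}\dd\nu .
$$
The function $\chi-\log\bar f$ is bounded below because the density of $\nu$ is bounded. Letting $s\downarrow1$, monotone convergence yields $\cJ\le d+D-\int\chi\dd\nu$.

The choice $\chi=(z-m)\cdot\nabla V(z)$ proves (ii). The choice $\chi=V-V(m)$ and Jensen's inequality give $\cJ\le D+d$. If $f$ depends on $r$ linear forms, we apply this last bound to their joint law, which is log-concave and has the same $D$ and $\cJ$. \qed

\subsection{Proof of Theorem~\ref{thm:info}}\label{pf:info}

Under Assumption~\ref{as:prior}, we average Proposition~\ref{prop:J}(ii) over $Y$. The posteriors average to the prior, and $\int x\cdot\nabla V\dd\mu=d$ by integration by parts. Hence
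$$
 \E\cJ_Y\le\cI+\E\Big[m_Y\cdot\int\nabla V\dd\nu_Y\Big]\le(1+\sigma)\,\cI .
$$

Under Assumption~\ref{as:noise}, fix $y$. Write $\bar\Phi=-\log\bar f$, $M=M_y$ and $v_y=\int|x-m|_M^2\dd\nu$. The tangent plane inequality at $x$, followed by the upper bound on the Hessian, gives
\begin{align*}
 s\,\bar\Phi\Big(m+\frac{x-m}s\Big)&\ge\bar\Phi(x)+(s-1)\big[\bar\Phi(x)+\nabla\Phi(x)\cdot(m-x)\big]\\
 &\ge\bar\Phi(x)+(s-1)\big[\bar\Phi(m)-\tfrac\kappa2|x-m|_M^2\big].
\end{align*}
Since $\nabla^2\Phi\succeq M$, the function $|x-m|_M^2$ has an exponential moment under $\nu$. Letting $s\downarrow1$ in \eqref{eq:J} then gives $\cJ\le-\bar\Phi(m)+\kappa v_y/2$. Also $-D=\int\bar\Phi\dd\nu\le\bar\Phi(m)+\kappa v_y/2$. Thus $\cJ_y\le D_y+\kappa v_y$.

Let $X'$ be a second draw from $\nu_Y$, independent of $X$ given $Y$, and put $\bar X=(X+X')/2$. Let $p(y)$ be the marginal density of $Y$. The lower bound on the Hessian gives
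$$
 \tfrac14\E v_Y\le\E\big[\Phi_Y(X)-\Phi_Y(\bar X)\big]=\E\log\frac{p(Y\,|\,\bar X)}{p(Y)}-\cI .
$$
Here $p(\cdot\,|\,x)$ is the model density, which integrates to one for every $x$. Replacing it by the true conditional density of $Y$ given $\bar X$ can only increase the last expectation. That expectation is therefore at most the mutual information $I(\bar X;Y)$. By conditional independence,
$$
 I(\bar X;Y)\le I(X,X';Y)=2\cI-I(X;X')\le2\cI .
$$
So $\E v_Y\le4\cI$, and the claim follows. \qed

\subsection{Proof of Proposition~\ref{prop:lower}}\label{pf:lower}

Divide $\R$ into closed intervals $J_1,\dots,J_n$ of equal Gaussian mass. In each case $Y$ is uniform on $n$ values. We fix the internal randomness of the algorithm and count the values of $Y$ for which it can succeed.

(i) Let $Y$ be the index of the interval containing $X$. The output must lie in $J_Y$ with probability at least $\frac12$. Until a query or the output falls in $J_Y$, all values are $+\infty$ and all gradients can be taken to be $\pm1$. So success requires $J_Y$ to meet a list of at most $2^{q_1}(q_0+q_1+1)$ points that does not depend on $Y$. Each point lies in at most two intervals.

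(ii) Let $p(y\,|\,x)=(1+n\mathbf 1_{J_y}(x))/2n$. The posterior gives $J_y$ mass more than $\frac12$, so the output must lie in $J_Y$ with probability at least $\frac14$. Outside $J_Y$ the answers do not depend on $Y$, so the list now has only $q_0+q_1+1$ points.

(iii) Let $X$ be uniform on the basis vectors $e_1,\dots,e_n$ of $\R^n$, and let $X=e_Y$. The likelihood is the indicator of the point $e_y$. For a query $x\ne0$, let $j$ be the first index with $x_j\neq0$. If $j\ne y$, the value is $+\infty$ and $g=\mathrm{sign}(x_j)e_j$ satisfies \eqref{eq:oracle}. At $x=0$ we return $g=-(1,\dots,1)$. Each query, and the output, therefore tests a single candidate for $y$. \qed

\subsection{Proof of Lemma~\ref{lem:center}}\label{pf:center}

The integral in the lemma is $\exp F(s,(s-1)(m-c))$. By \eqref{eq:super}, its bound follows for large $A$ once we show
\begin{equation}\label{eq:goal}
 b\cdot(m-c)\le CB^2\log B .
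\end{equation}
The bound on $\bar f(c)$ then follows from \eqref{eq:point}.

We may assume $b\ne0$. Let $P'=P\cap\{b\cdot(x-c)\le0\}$, and let $c'$ be the mean of $\pi_{P'}$. By \eqref{eq:half}, $\mu(P')\ge e^{-23B}/5$. Also $b\cdot(m-c)\le b\cdot(m-c')$, so it suffices to bound the latter. We do this by showing that a moderate dilate of $K_0-m$, translated to $c'$, has prior mass that is not too small.

By affine invariance, assume that $\mu$ is centered with identity covariance. The tail bound in (F1) gives $|c'|\le CB$ and $\Sigma_{P'}\preceq CB^2I_d$. With the Donsker--Varadhan inequality it also gives $|m|\le CB$.

\medskip\noindent\emph{The posterior has few thin directions.}
Let $\Sigma$ be the covariance of $\nu$. Let $W$ be the span of its eigenvectors with eigenvalue below $e^{-4L}$, where $L\ge1$ is an absolute constant chosen next. Write $w=\dim W$, let $\Pi$ be the orthogonal projector onto $W$, and let $\Sigma_W$ be the restriction of $\Sigma$ to $W$. Put $\Delta=-\frac12\log\det\Sigma_W$, so that $\Delta\ge2Lw$.

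The $W$-marginal of $\mu$ has density at most $C^w$ by (F3). The $W$-marginal of $\nu$ has entropy at most $\frac w2\log2\pi e-\Delta$. The divergence between these marginals is at most $D$. Hence $\Delta\le D+w\log(C\sqrt{2\pi e})\le D+Lw$ for a suitable $L$. It follows that
$$
 \Delta\le2B,\qquad w\le B .
$$
With $\|x\|_W=|\Sigma_W^{-1/2}\Pi x|$, we have $|x|_{\Sigma^{-1}}\le\|x\|_W+C|x|$.

\medskip\noindent\emph{A thin neighborhood of $c'$ has enough mass.}
Let $E=\{x\in P':\|x-c'\|_W\le\sqrt w\}$. We claim that $\mu(E)\ge e^{-T}$ with $T=CB\log B$. This is clear if $w=0$. Otherwise let $\mathcal O=\{u\in W:\|u\|_W\le\sqrt w\}$, whose volume is at least $e^{-\Delta}$. Let $X\sim\pi_{P'}$, let $\zeta$ be independent and uniform on $\mathcal O$, and let $\rho$ be the density of $\Pi(X-c')+\zeta$. Then
$$
 \pi_{P'}(E)=\mathrm{vol}(\mathcal O)\,\rho(0).
$$
The density $\rho$ is log-concave and centered, with covariance at most $CB^2$ times the identity. By Jensen's inequality and the maximum entropy bound,
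$$
 \log\rho(0)\ge\int\rho\log\rho\ge-w\log(CB).
$$
This proves the claim.

\medskip\noindent\emph{Half of that neighborhood lies in a dilate of $K_0$.}
Let $K'=\{x\in K_0:\|x-m\|_W\le2\sqrt w\}$. Markov's inequality gives $\nu(K')\ge\frac9{10}-\frac14$, so $\mu(K')\ge e^{-3B}$ by (F4). By (F2), the points at Euclidean distance more than $CT$ from $K'$ have prior mass at most $e^{-T}/2$. Hence there is $E'\subseteq E$ with $\mu(E')\ge e^{-T}/2$ such that each $x\in E'$ is within $CT$ of some $x'\in K'$. For such a pair, put $e=(x-c')-(x'-m)$. Then
$$
 \|e\|_W\le3\sqrt w,\qquad|e|\le CT+|c'|+|m|,\qquad\text{so}\qquad|e|_{\Sigma^{-1}}\le CT .
$$
The convex set $K_0$ contains $\{z:|z-m|_{\Sigma^{-1}}\le\frac14\}$. Otherwise, by (F1), it would miss a half-space of posterior mass at least $\frac1e-\frac14>\frac1{10}$. Therefore $x-c'\in s(K_0-m)$ with $s=1+CT$. That is, $\bar f(m+(x-c')/s)\ge\frac1{10}$ on $E'$.

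Applying \eqref{eq:super} with $v=c'-m$, we conclude that
$$
 -s\log10-T-\log2\le F(s,c'-m)\le B(s-1)-b\cdot(m-c').
$$
Thus $b\cdot(m-c')\le CBT$, which proves \eqref{eq:goal}. \qed

\subsection{Proof of Proposition~\ref{prop:mix}}\label{pf:mix}

We work in coordinates where $\Gamma=I_d$.

\medskip\noindent\emph{Covariance.}
Fix a unit vector $\theta$. By (F1), the part of $P$ outside the slab $\{|\theta\cdot(x-c)|\le CB\}$ has prior mass at most $e^{-20B}$. By (F4), its posterior mass is at most $\frac1{10}$. As $\nu(P)\ge\frac9{10}$, the slab has posterior mass at least $\frac45$. Proposition~\ref{prop:reg} gives $\widetilde Z\le3eZ$ and $\widetilde\Phi\le\Phi$, so $\tilde\nu\ge\nu/9$. The slab therefore has $\tilde\nu$-mass at least $\frac4{45}$. Since $\tilde\nu$ is log-concave, the density bound in (F1) yields $\Cov(\tilde\nu)\preceq CB^2I_d$.

\medskip\noindent\emph{Spectral gap.}
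Let $X\sim\tilde\nu$ and $U\sim\mathcal N(X,hI_d)$. For bounded $\varphi$, put $\psi(u)=\E[\varphi(X)\,|\,U=u]$. Then $\nabla\psi(u)=h^{-1}\Cov(\varphi(X),X\,|\,U=u)$. The conditional law is $h^{-1}$-strongly log-concave, so its covariance is at most $hI_d$. Hence
$$
 |\nabla\psi(u)|^2\le h^{-1}\Var(\varphi(X)\,|\,U=u).
$$
The law of $U$ is log-concave with covariance at most $CB^2I_d$. Applying (F2) to $\psi$, we get
\begin{equation}\label{eq:gap}
 \Var\varphi(X)=\Var\psi(U)+\E\Var(\varphi(X)\,|\,U)\le\frac{CB^2}h\,\E\Var(\varphi(X)\,|\,U).
\end{equation}
The variance is the least mean squared distance from $\varphi(X)$ to a constant. The expected conditional variance is the least such distance to a function of $U$. Since $e^{-1}\le\mathrm d\hat\nu/\mathrm d\tilde\nu\le e$, inequality \eqref{eq:gap} also holds for $X\sim\hat\nu$, with an extra factor $e^2$. The expected conditional variance is the Dirichlet form of the chain, whose transition operator is self-adjoint and positive semidefinite. Each step therefore contracts mean-zero functions in $L^2(\hat\nu)$ by a factor $1-h/(CB^2)$.

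\medskip\noindent\emph{Initial law.}
For $x\in S$ we have $\widehat\Phi(x)\le\Psi(x,1/\delta)+1\le t+\lambda/\delta+1$. The density of $\pi_P(\cdot\,|S)$ with respect to $\hat\nu$ is thus at most
$$
 \frac{\widehat Z\,e^{t+\lambda/\delta+1}}{\mu(P)\,\pi_P(S)}\le4\,e^{3B+\bar t+\lambda/\delta+1}\le e^G .
$$
This bound persists because $\hat\nu$ is invariant. After $n$ steps, the total variation distance is at most $e^{G/2}e^{-nh/(CB^2)}\le e^{G/2-AG/C}\le e^{-G}$. \qed

\subsection{Proof of Theorem~\ref{thm:main}}\label{pf:main}

\noindent\emph{One step.}
Fix $u$ and write $q=q_u$, $p=p_u$ and $\phi=\int\widetilde\Phi\dd q$. For the norm $|\cdot|_{\Gamma^{-1}}$, the measure $q$ is $h^{-1}$-strongly log-concave and $\widetilde\Phi$ is $G$-Lipschitz. Since $hG^2=1/\ell$, Gaussian concentration \cite{Ledoux} gives
$$
 \int e^{\theta(\widetilde\Phi-\phi)}\dd q\le e^{\theta^2/2\ell}\quad(\theta\in\R),\qquad q\big(|\widetilde\Phi-\phi|>1\big)\le2e^{-\ell/2}.
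$$
In particular, $\mathrm dp/\mathrm dq$ is within a constant factor of $e^{\phi-\widetilde\Phi}$. The Cauchy--Schwarz inequality then gives, for every set $E$,
\begin{equation}\label{eq:cs}
 p(E)\le C\sqrt{q(E)},\qquad q(E)\le C\sqrt{p(E)}.
\end{equation}

Suppose first that the step uses $\widehat\Phi$ in place of $\Phi_*$. Except with probability $2e^{-\ell/2}$, we have $\phi-4\le\tau\le\phi-1$. Each attempt is then accepted with probability at least $e^{-6}/2$. The accepted point has law proportional to $\min(e^{-\widehat\Phi},e^{-\tau})\,q$. The total variation distance from this law to $p$ is at most
$$
 p(\widehat\Phi<\tau)\le p(\widetilde\Phi<\phi-1)\le Ce^{-\ell/4}.
$$
So the step can be coupled with an exact draw from $p$, except with probability $Ce^{-\ell/C}$.

\medskip\noindent\emph{One round.}
Let $(U_i,X_i)$ be the exact chain of Proposition~\ref{prop:mix}, so that $X_i\sim p_{U_i}$ given $U_i$. Let $E=\{\Phi_*\ne\widehat\Phi\}$. By \eqref{eq:cs}, Jensen's inequality, and Propositions~\ref{prop:reg} and~\ref{prop:mix},
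$$
 \E\,q_{U_i}(E)\le C\sqrt{\mathbb P(X_i\in E)}\le C\sqrt{e^G\hat\nu(E)}\le Ce^{-G}.
$$
While the algorithm agrees with the exact chain, the probability that one of the $\ell+1$ draws of step $i$ falls in $E$ is therefore at most $C\ell e^{-G}$. The initialization fails with probability at most $10^{-\ell}$. Since $G\ge\ell$, the round can be coupled, except with probability $Cn\ell e^{-\ell/C}$, with an ideal round. The ideal round draws $X\sim\hat\nu$ and returns it with probability $e^{\widehat\Phi(X)-\Phi(X)}$.

\medskip\noindent\emph{Total error.}
An ideal round returns with probability $Z/\widehat Z\ge\frac13$, and the point it returns has law exactly $\nu$. We add the failure probabilities of Proposition~\ref{prop:round} and of the $\ell$ couplings, and the probability $(2/3)^\ell$ that no round returns. The error is at most $Cn\ell^2e^{-\ell/C}$. By \eqref{eq:params} we have $n\le(B\ell)^C$ and $B/\varepsilon\le e^{\ell/A}$. The error is thus at most $\varepsilon$ when $A$ is large enough.

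\medskip\noindent\emph{Cost.}
Algorithm~\ref{alg:round} makes at most $28B$ gradient evaluations and $14B(\ell+1)$ value evaluations. The rest of Algorithm~\ref{alg:sample} makes $O(n\ell^2\log G)$ value evaluations. Here $n=O(B^2G^3\ell)$, $G=O(B^3\ell^2)$ and $\log G=O(\ell)$. The total is $O(B^{11}\ell^{10})$. \qed

\end{document}
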